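\documentclass[prd,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\allowdisplaybreaks
\begin{document}
\title{Swimming in spacetime: a sharp speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test body in a curved spacetime can displace itself by moving its internal parts. We determine how fast it can do so. We assume only that the body is small, that its energy-momentum tensor is conserved, and that it satisfies the dominant energy condition; its internal motions may be arbitrarily rapid and relativistic. We show that the mean swimming velocity is bounded by the tidal fields felt by two light rays, one running along the direction of travel and one against it. In a vacuum spacetime, a body of half-width $w$ swims along its axis no faster than $\frac12(|\Psi_0|+|\Psi_4|)w^2$ when $\Psi_1=\Psi_3=0$, whatever its length. Otherwise the limit is $(|\Psi_1|+|\Psi_3|)hw$ for a slender body of half-length $h$. We construct exactly conserved energy-momentum tensors that obey the energy condition and come arbitrarily close to both limits. A spinless body falling radially in Schwarzschild spacetime cannot swim radially at this order, but it can swim sideways at up to $3Mw^2/(2R^3)$. If it falls from rest at a large distance, it can change its angular position by up to $3w^2/(40M^2)$ before crossing the horizon. Neither constant can be improved.
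\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Wisdom \cite{wisdom} proposed that a body can move through a curved spacetime by changing its shape cyclically, much as a swimmer moves through a viscous fluid. His example was a tripod falling radially in Schwarzschild spacetime, modeled with a constrained Lagrangian. Andrade e Silva, Matsas, and Vanzella \cite{smv} objected that such a model need not conserve energy and momentum, and found a much smaller effect with Dixon's formalism \cite{dixon}. Mendes and Poisson \cite{mp} then examined the tripod in the Fermi frame of a freely falling observer. They obtained a drift similar to Wisdom's, but it depends on a prescription for the center of mass, and they cautioned that their Lagrangian may not describe a body driven by internal forces alone.

Within Dixon's formalism, swimming is now well understood as an effect of hidden momentum, the difference between a body's momentum and the product of its mass and velocity \cite{ehlers-rudolph,harte07}. Andrade e Silva \cite{silva} developed a general theory through octupole order and identified when the displacement is a geometric phase, as it is in a curved space \cite{avron-kenneth}. Harte \cite{harte20} and Harte and Dwyer \cite{harte-dwyer} found components of the force and torque that no quadrupole moment can produce, and Harte and Ramond \cite{harte-ramond} showed that octupole moments can produce some of them. These works treat the multipole moments as given, and therefore leave open how large the effect can be. Energy conditions are known to restrict the moments \cite{moller,harte20} and the forces on stressed structures \cite{takeuchi}, and they enforce geodesic motion in the limit of zero size \cite{geroch-jang}. We know of no sharp bound on swimming.

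We provide such a bound here, and construct swimmers that approach it. In place of a particular tripod we consider every conserved energy-momentum tensor that satisfies the dominant energy condition inside a small cylinder, of half-length $h$ and radius $w$. Our main result concerns the mean swimming velocity along the axis of the cylinder. In a vacuum spacetime its largest possible value is
\begin{equation}
V=\begin{cases}
\frac12\bigl(|\Psi_0|+|\Psi_4|\bigr)\,w^2 & \text{if } \Psi_1=\Psi_3=0,\\[3pt]
\bigl(|\Psi_1|+|\Psi_3|\bigr)\,hw+O(w^2) & \text{otherwise},
\end{cases}
\label{main}
\end{equation}
where the Weyl scalars refer to the two null directions along the axis. The bound holds for every aspect ratio, and it is approached when $h/w$ is large. It is a special case of a bound valid in any spacetime. All errors are of third order in the body's size, uniformly in its internal structure.

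We begin in Sec.~\ref{sec:fermi} with the geometry of the Fermi frame. In Sec.~\ref{sec:model} we define the swimmer and express its displacement in terms of two null components of its energy-momentum tensor. Their positivity gives the speed limit in Sec.~\ref{sec:limit}. In Sec.~\ref{sec:optimal} we show that the limit is sharp. In Sec.~\ref{sec:results} we check it against an exact inequality in the Einstein static universe, and follow a swimmer all the way into a Schwarzschild black hole. We return to the tripod in Sec.~\ref{sec:tripod}.

\section{Fermi coordinates}
\label{sec:fermi}

We set $G=c=1$ and use the signature $(-+++)$. Let $\gamma$ be a segment of a timelike geodesic in a smooth spacetime, with proper time $0\le t\le t_f$ and a parallel-transported orthonormal frame $(e_0,e_a)$. In the associated Fermi coordinates $(t,x^a)$ the metric is $\eta_{\mu\nu}+O(|\bm x|^2)$, and the connection is \cite{manasse-misner}
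\begin{equation}
\Gamma^\lambda_{0\nu}=R^\lambda{}_{\nu c0}\,x^c+O(|\bm x|^2),\qquad
\Gamma^\lambda_{ab}=-\tfrac13\bigl(R^\lambda{}_{abc}+R^\lambda{}_{bac}\bigr)x^c+O(|\bm x|^2).
\label{Gamma}
\end{equation}
The Riemann tensor is evaluated on $\gamma$ and depends on $t$ only.

We are interested in motion along $e_1$, which can be any spatial direction. We write $x:=x^1$, let capital indices take the transverse values $2,3$, and introduce the polynomials
\begin{equation}
U:=R_{0A0B}x^Ax^B,\quad F:=R_{1A1B}x^Ax^B,\quad H:=R_{0A1B}x^Ax^B,\quad
\varepsilon:=R_{010A}x^A,\quad \mu:=R_{011A}x^A .
\end{equation}
They combine naturally when referred to the null vectors $k_\pm:=e_0\pm e_1$:
\begin{subequations}
\label{KQG}
\begin{align}
K_\pm&:=R(k_\pm,e_A,k_\pm,e_B)\,x^Ax^B=U+F\pm2H,\\
Q_\pm&:=R(e_0,e_1,k_\pm,e_A)\,x^A=\varepsilon\pm\mu,\\
G_\pm&:=K_\pm+2xQ_\pm .
\end{align}
\end{subequations}
The quadratic form $K_\pm$ is the tidal field that acts on a bundle of light rays tangent to $k_\pm$. We denote by $|Q_\pm|$ the Euclidean norm of the linear form $Q_\pm$, and define
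\begin{equation}
\lambda_\pm:=\max_{x^Ax^A\le1}(\pm K_\pm),\qquad
Z:=\bigl(R_{1223}^2+R_{1323}^2\bigr)^{1/2}+\bigl(R_{0223}^2+R_{0323}^2\bigr)^{1/2}.
\end{equation}
We call the direction $e_1$ \emph{principal} when $Q_+=Q_-=0$ and $Z=0$.

Suppose that the spacetime is vacuum, possibly with a cosmological constant. The equations $R_{0A}=R_{1A}=0$ then show that $Q_\pm=0$ implies $Z=0$, and $R_{\mu\nu}k_\pm^\mu k_\pm^\nu=0$ shows that $K_\pm$ is tracefree. In the null tetrad formed by $k_\pm/\sqrt2$ and $(e_2\pm ie_3)/\sqrt2$, the definitions of the Weyl scalars give
\begin{equation}
\lambda_+=2|\Psi_0|,\qquad \lambda_-=2|\Psi_4|,\qquad |Q_+|=2|\Psi_1|,\qquad |Q_-|=2|\Psi_3|.
\label{weyl}
\end{equation}

\section{Swimmer model}
\label{sec:model}

\subsection{Assumptions}

A \emph{swimmer} is a nonzero, bounded, symmetric tensor $T^{\mu\nu}$ with three properties. It satisfies $\nabla_\nu T^{\mu\nu}=0$ in the sense of distributions. It satisfies the dominant energy condition. And at each time it vanishes outside the cylinder
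\begin{equation}
\Omega:\qquad |x|\le h,\qquad x^Ax^A\le w^2 .
\end{equation}
The tensor includes all struts, engines, and fuel. Self-gravity is neglected.

The size $\ell:=(h^2+w^2)^{1/2}$ is our small parameter. In this section and the next, $O(\ell^n)$ denotes a quantity bounded by $C\ell^n$, where $C$ depends on the metric near $\gamma$ but not on the swimmer. In particular, we place no restriction on the rate of the internal motions.

We write $\rho$, $j^a$, and $s^{ab}$ for the components $00$, $0a$, and $ab$ of $\sqrt{-g}\,T^{\mu\nu}$. The conservation equations are
\begin{equation}
\partial_t\rho+\partial_aj^a=-f^0,\qquad \partial_tj^a+\partial_bs^{ab}=-f^a,
\label{cons}
\end{equation}
with $f^\lambda:=\sqrt{-g}\,\Gamma^\lambda_{\mu\nu}T^{\mu\nu}$. The energy condition bounds every component of $\sqrt{-g}\,T^{\mu\nu}$ by $[1+O(\ell^2)]\rho$, and Eq.~(\ref{Gamma}) gives
\begin{subequations}
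\label{forces}
\begin{align}
f^0&=2R_{0a0b}\,x^bj^a+\tfrac23R_{0abc}\,x^cs^{ab}+O(\ell^2)\rho,\\
f^a&=R_{0a0b}\,x^b\rho+2R_{abc0}\,x^cj^b+\tfrac23R_{abcd}\,x^cs^{bd}+O(\ell^2)\rho .
\end{align}
\end{subequations}
Let $m$ be the initial value of $\int\rho\,d^3x$. Because $f^0=O(\ell)\rho$, Gronwall's inequality shows that this integral remains $O(m)$.

We shall make repeated use of the following identity. Let $\phi$ and $\psi_a$ be homogeneous polynomials of degree $n$ in $x^a$, with coefficients that are Lipschitz functions of $t$. Multiplying Eqs.~(\ref{cons}) by $\phi$ and $\psi_a$ and integrating, we get
\begin{equation}
\frac{d}{dt}\int(\rho\phi+j^a\psi_a)\,d^3x=\int\bigl(j^a\partial_a\phi+s^{ab}\partial_a\psi_b\bigr)\,d^3x+O(m\ell^n),
\label{moment}
\end{equation}
where the constant also depends on the Lipschitz norms of the coefficients. The integral on the left is itself $O(m\ell^n)$. For any $t_1<t_2$ we therefore have the virial identity
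\begin{equation}
\int_{t_1}^{t_2}dt\int\bigl(j^a\partial_a\phi+s^{ab}\partial_a\psi_b\bigr)\,d^3x=O(m\ell^n).
\label{virial}
\end{equation}
As a first application we take $\phi=R_{0a0b}x^ax^b$ and $\psi_b=\frac23R_{0abc}x^ax^c$. The integrand is then the leading part of $f^0$, and it follows that
\begin{equation}
\int\rho\,d^3x=m\bigl[1+O(\ell^2)\bigr].
\label{mass}
\end{equation}

\subsection{Center of mass and momentum}

We define the center of mass, spin, and momentum by
\begin{subequations}
\label{XSP}
\begin{align}
X^a&:=\frac1m\int\rho\,x^a\,d^3x,\qquad S^{ab}:=\int\bigl(x^aj^b-x^bj^a\bigr)\,d^3x,\\
P^a&:=\int\Bigl(j^a+R_{abc0}\,x^bx^c\rho+\tfrac23R_{abcd}\,x^bx^cj^d\Bigr)\,d^3x .
\label{Pdef}
\end{align}
\end{subequations}
To differentiate $P^a$ we use Eq.~(\ref{cons}) for the first term, and Eq.~(\ref{moment}) with $n=2$ for the other two. The stresses cancel, and the currents combine into $R_{abc0}S^{bc}$. The cyclic identity then yields
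\begin{equation}
\dot P^a=-mR_{0a0b}X^b-\tfrac12R_{a0bc}S^{bc}+O(m\ell^2).
\label{MPD}
\end{equation}
This is the Mathisson-Papapetrou-Dixon equation for the momentum, referred to $\gamma$. The curvature terms in Eq.~(\ref{Pdef}) are needed: without them, the error in Eq.~(\ref{MPD}) would be of first order in $\ell$.

The \emph{swimming displacement} is the part of the displacement that the momentum does not account for,
\begin{equation}
\Delta(t_1,t_2):=X^1(t_2)-X^1(t_1)-\frac1m\int_{t_1}^{t_2}P^1\,dt,
\label{Delta}
\end{equation}
and $\Delta/(t_2-t_1)$ is the mean swimming velocity. We shall find that $\Delta$ is of order $\ell^2$. Curvature corrections to the definition of $X^a$ are of order $\ell^3$ and do not matter, and a periodic shift of $X^a$ cancels over whole cycles.

\subsection{Swimming law}

Equation (\ref{cons}) gives $m\dot X^1=\int(j^1-xf^0)\,d^3x$. We eliminate $\int j^1d^3x$ with Eq.~(\ref{Pdef}) and obtain
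\begin{equation}
m\dot X^1-P^1=\int{\cal W}_0\,d^3x+O(m\ell^3),
\label{raw}
\end{equation}
where
\begin{equation}
{\cal W}_0=-R_{1bc0}\,x^bx^c\rho-\tfrac23R_{1bcd}\,x^bx^cj^d-2xR_{0a0b}\,x^bj^a-\tfrac23xR_{0abc}\,x^cs^{ab}.
\end{equation}
Much of ${\cal W}_0$ averages to zero. To isolate the rest we split the indices into longitudinal and transverse parts. We write $R_{0A1B}=H_{AB}+\nu_{AB}$, with $H_{AB}$ symmetric and $\nu_{AB}$ antisymmetric, so that $R_{01AB}=2\nu_{AB}$ by the cyclic identity. With $\kappa:=R_{0101}$, $\varepsilon_A:=\partial_A\varepsilon$, and $\mu_A:=\partial_A\mu$, we find
\begin{align}
{\cal W}_0&=(H+x\mu)\rho+\bigl(\tfrac23F-2\kappa x^2-2x\varepsilon\bigr)j^1
+\bigl[\tfrac23R_{1ABC}x^Ax^C-x\,\partial_B(\tfrac13F+U)-2x^2\varepsilon_B\bigr]j^B
\nonumber\\&\quad
-\tfrac23x\Bigl\{\mu s^{11}+\bigl[(H_{AB}+3\nu_{AB})x^B-x\mu_A\bigr]s^{1A}+\bigl(R_{0ABC}x^C-xH_{AB}\bigr)s^{AB}\Bigr\}.
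\end{align}
We now introduce the cubic polynomials
\begin{subequations}
\begin{align}
\phi&=-x\bigl(\tfrac13F+U+2x\varepsilon+\tfrac23\kappa x^2\bigr),\\
\psi_1&=-xH-\tfrac56x^2\mu,\\
\psi_A&=\tfrac12x^3\mu_A+x^2\bigl(\tfrac23H_{AB}-\nu_{AB}\bigr)x^B-\tfrac23xR_{0BAC}\,x^Bx^C .
\end{align}
\end{subequations}
Differentiation shows that ${\cal W}_0={\cal W}+j^a\partial_a\phi+s^{ab}\partial_a\psi_b$, with
\begin{equation}
{\cal W}=(H+x\mu)(\rho+s^{11})+(U+F+2x\varepsilon)\,j^1+\tfrac23\bigl(R_{1ABC}\,j^B+R_{0ABC}\,s^{1B}\bigr)x^Ax^C .
\end{equation}
In terms of Eqs.~(\ref{KQG}) and the two null densities
\begin{equation}
N_\pm:=\rho\pm2j^1+s^{11},
\end{equation}
this is
\begin{equation}
{\cal W}=\tfrac14\bigl(G_+N_+-G_-N_-\bigr)+\tfrac23\bigl(R_{1ABC}\,j^B+R_{0ABC}\,s^{1B}\bigr)x^Ax^C .
\label{W}
\end{equation}

We multiply Eq.~(\ref{raw}) by a fixed Lipschitz function $u(t)$, integrate, and apply Eq.~(\ref{virial}) to $u\phi$ and $u\psi_a$. This gives the swimming law,
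\begin{equation}
\int_{t_1}^{t_2}u\Bigl(\dot X^1-\frac{P^1}{m}\Bigr)dt=\frac1m\int_{t_1}^{t_2}dt\,u\int{\cal W}\,d^3x+O(\ell^3).
\label{law}
\end{equation}
For $u=1$ the left-hand side is $\Delta$. That a quadrupolar hidden momentum drives the motion is known \cite{ehlers-rudolph,harte07,silva,harte20}. What we need from Eq.~(\ref{law}) is its uniform error bound and the null form of Eq.~(\ref{W}).

The law also clarifies the meaning of $\Delta$. Let the swimmer be released with $X^a=P^a=S^{ab}=0$ at $t=0$. Equation (\ref{cons}) gives $\dot S^{ab}=O(m\ell^2)$, and Gronwall's inequality applied to Eqs.~(\ref{raw}) and (\ref{MPD}) gives $P^a=O(m\ell^2t)$. Hence
\begin{equation}
X^1(t)=\Delta(0,t)+O(\ell^2t^2).
\label{short}
\end{equation}
For times that are long compared with $\ell$ and short compared with the time scales of the geometry, $\Delta$ is the displacement that the Fermi observer measures.

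\section{Speed limit}
\label{sec:limit}

The densities $N_\pm$ are the contractions of $\sqrt{-g}\,T^{\mu\nu}$ with two copies of $dt\pm dx$. These one-forms are null up to terms of order $\ell^2$, and the energy condition implies
\begin{equation}
N_\pm\ge-O(\ell^2)\rho .
\end{equation}
Let $\Lambda_\pm(t):=\max_\Omega(\pm G_\pm)$. Since $\Lambda_\pm\mp G_\pm$ is nonnegative and of order $\ell^2$, we have
\begin{equation}
G_+N_+-G_-N_-\le\Lambda_+N_++\Lambda_-N_-+O(\ell^4)\rho .
\label{ineq}
\end{equation}
The last term in Eq.~(\ref{W}) is at most $\frac23Zw^2\rho+O(\ell^4)\rho$. This follows from
\begin{equation}
R_{1ABC}\,j^Bx^Ax^C=R_{1A23}\,x^A\,\bigl(j^2x^3-j^3x^2\bigr),
\end{equation}
the similar identity for $s^{1B}$, and the energy condition.

Next we show that each $N_\pm$ integrates to $m$ on average. The functions $\Lambda_\pm/\ell^2$ are Lipschitz, uniformly in $h$ and $w$, because they are maxima of smooth families. We apply Eq.~(\ref{virial}) with $n=1$, taking $\phi=\pm2xu\Lambda_\pm/\ell^2$, $\psi_1=xu\Lambda_\pm/\ell^2$, and $\psi_A=0$. Together with Eq.~(\ref{mass}), this gives
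\begin{equation}
\int_{t_1}^{t_2}dt\,u\Lambda_\pm\int N_\pm\,d^3x=m\int_{t_1}^{t_2}u\Lambda_\pm\,dt+O(m\ell^3).
\end{equation}
Inserting these estimates in Eq.~(\ref{law}), we arrive at the speed limit. For every swimmer and every $u\ge0$,
\begin{equation}
\int_{t_1}^{t_2}u\Bigl(\dot X^1-\frac{P^1}{m}\Bigr)dt\le\int_{t_1}^{t_2}uV\,dt+O(\ell^3),\qquad
V:=\tfrac14(\Lambda_++\Lambda_-)+\tfrac23Zw^2 .
\label{limit}
\end{equation}
In particular, $\Delta\le\int V\,dt+O(\ell^3)$. The bound for the opposite direction follows by reversing $e_1$.

There are two main cases. When the direction is principal, $G_\pm=K_\pm$ and
\begin{equation}
V=\tfrac14(\lambda_++\lambda_-)\,w^2 ,
\label{Va}
\end{equation}
independently of $h$. When $Q_+$ or $Q_-$ is nonzero, $\Lambda_\pm=2|Q_\pm|hw+O(w^2)$ and
\begin{equation}
V=\tfrac12\bigl(|Q_+|+|Q_-|\bigr)\,hw+O(w^2).
\label{Vb}
\end{equation}
In vacuum there is no other case, and Eq.~(\ref{weyl}) turns these expressions into Eq.~(\ref{main}).

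\section{Optimal swimmers}
\label{sec:optimal}

We now prove that Eqs.~(\ref{Va}) and (\ref{Vb}) are sharp, in the following sense.

\emph{Suppose that either case holds at a time $t_*$, with $V(t_*)>0$, and let $\eta>0$. For every sufficiently large $h/w$ there is a time interval around $t_*$ with this property: for every sufficiently small $\ell$, there exists a swimmer whose mean swimming velocity over the interval exceeds $(1-\eta)V(t_*)$.}

We first design the swimmer in flat spacetime, and then correct it so that it is exactly conserved in the curved spacetime.

\subsection{Flat spacetime}
\label{subsec:seed}

A time-independent tensor with $s^{ab}=0$ is conserved in flat spacetime if $\partial_aj^a=0$. Its contraction with two null covectors is $\rho+\bm j\cdot(\bm n+\bm n')$, where $\bm n$ and $\bm n'$ are unit vectors, so it satisfies the dominant energy condition precisely when $\rho\ge2|\bm j|$. A closed filament of any shape, carrying an energy current $I$ and an energy $2I$ per unit length, is therefore admissible. It can be pictured as a beam of light guided by a string whose tension cancels the beam's pressure. Stationary loops of arbitrary shape are familiar from the theory of chiral cosmic strings \cite{bov}.

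Choose $-h\le x_1<x_2\le h$, set $l:=x_2-x_1$, and choose two transverse vectors $\bm c_\pm$ of length at most $w$. Let the current $I$ run around the polygon
\begin{equation}
(x_1,\bm0)\to(x_1,\bm c_+)\to(x_2,\bm c_+)\to(x_2,\bm0)\to(x_2,\bm c_-)\to(x_1,\bm c_-)\to(x_1,\bm0).
\label{circuit}
\end{equation}
Add an inverted copy of this circuit, oriented so that $\rho(-\bm x)=\rho(\bm x)$ and $\bm j(-\bm x)=\bm j(\bm x)$. The resulting body has no dipole moment and no spin.

The four longitudinal legs have total mass $8Il$, and the transverse connectors have total mass at most $16Iw$. Per unit length, the forward legs have $N_+=4I$ and $N_-=0$, and the backward legs have $N_+=0$ and $N_-=4I$. Because $G_\pm$ is even under inversion, the legs contribute
\begin{equation}
\int_{\rm legs}{\cal W}\,d^3x=8Il\cdot\tfrac14\bigl[G_+(\bar x,\bm c_+)-G_-(\bar x,\bm c_-)\bigr],\qquad \bar x:=\tfrac12(x_1+x_2).
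\end{equation}
Let $V_0(t):=m^{-1}\int{\cal W}\,d^3x$, evaluated for this body with the curvature at time $t$.

For a principal direction we take $x_2=-x_1=h$, and let $\bm c_\pm$ maximize $\pm K_\pm$ at $t_*$. On the connectors ${\cal W}=O(w^2)\rho$, so that
\begin{equation}
V_0(t_*)=\tfrac14(\lambda_++\lambda_-)\,w^2\,\bigl[1+O(w/h)\bigr].
\label{V0a}
\end{equation}
In the other case we take $x_2=h$ and $l=\sqrt{hw}$, and let $\bm c_\pm$ maximize $\pm Q_\pm$ at $t_*$. Now $\bar x=h[1+O(\sqrt{w/h})]$, the connectors carry a fraction $O(\sqrt{w/h})$ of the mass, and ${\cal W}=O(hw)\rho$. Hence
\begin{equation}
V_0(t_*)=\tfrac12\bigl(|Q_+|+|Q_-|\bigr)\,hw\,\bigl[1+O(\sqrt{w/h})\bigr].
\label{V0b}
\end{equation}

Finally we shrink the circuits slightly, convolve them with a narrow radial smoothing function, and add a small uniform density throughout $\Omega$. These changes alter $V_0$ by as little as we like. We pass to the scaled position $\bm r:=\bm x/\ell$, which ranges over a fixed cylinder $\Omega_1$, and normalize the mass to one. The outcome is a pair of bounded, even functions $(\rho_0,\bm j_0)$ that vanish outside $\Omega_1$ and satisfy
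\begin{equation}
\bm\nabla\cdot\bm j_0=0,\qquad \rho_0\ge2|\bm j_0|+\delta\quad\text{in }\Omega_1
\label{seed}
\end{equation}
for some $\delta>0$. We call this pair the \emph{seed}.

\subsection{Supporting stresses}

Tidal forces must be balanced by stresses. Call a bounded vector field $\bm F$ on $\Omega_1$ \emph{balanced} if $\int\bm F\,d^3r=0$ and $\int\bm r\times\bm F\,d^3r=0$. We need a linear map ${\cal B}$ from balanced fields to symmetric tensors supported in $\Omega_1$, such that
\begin{equation}
\partial_b({\cal B}\bm F)^{ab}=F^a\ \ \text{on }\mathbb R^3,\qquad \sup|{\cal B}\bm F|\le C\sup|\bm F| .
\label{Bog}
\end{equation}
Such maps are standard variants of Bogovskii's operator \cite{bogovskii}. For completeness we build one from struts.

A strut of strength $c$ from $\bm r_1$ to $\bm r_2=\bm r_1+\bm n$ is the tensor $c\,n^an^b\int_0^1\delta(\bm r-\bm r_1-\tau\bm n)\,d\tau$. Its divergence is $c\,n^a[\delta(\bm r-\bm r_1)-\delta(\bm r-\bm r_2)]$. Take a tetrahedron in the interior of $\Omega_1$, with vertices $\bm v_i$ and barycentric coordinates $b_i$. For any vector $\bm F$ and any point $\bm r'$,
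\begin{equation}
\bm F=\sum_{i=1}^4(\bm F\cdot\bm\nabla b_i)\,(\bm v_i-\bm r').
\end{equation}
Join each $\bm r'$ to each $\bm v_i$ by a strut of strength $\bm F(\bm r')\cdot\bm\nabla b_i\,d^3r'$. The total divergence is $\bm F$ minus four point loads at the vertices. These loads are balanced, because both $\bm F$ and the divergence of a compactly supported symmetric tensor are.

Balanced loads on the four vertices form a six-dimensional space. Struts along the six edges map into this space injectively, since the three edges at each vertex are linearly independent. A unique set of edge struts therefore cancels the loads.

We now average the construction over small translations of the tetrahedron. The edge struts become bounded functions. A strut that starts at $\bm r'$ can pass through $\bm r$ only when $\tau\ge|\bm r-\bm r'|/2$, so its average is bounded by a constant times
\begin{equation}
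|\bm F(\bm r')|\int_{|\bm r-\bm r'|/2}^1\tau^{-3}\,d\tau\le\frac{2|\bm F(\bm r')|}{|\bm r-\bm r'|^{2}},
\end{equation}
which is integrable in $\bm r'$. All struts lie in $\Omega_1$ by convexity, and Eq.~(\ref{Bog}) follows.

\subsection{Curved spacetime}
\label{subsec:exact}

Fix a seed, and a smooth function $\vartheta(t)$ with values in $[0,1]$ that will serve as a throttle. From here on the constants in the construction may depend on both. We write $(\rho,j^a,s^{ab})=\ell^{-3}(\hat\rho,\hat\jmath^a,\hat s^{ab})$ and $f^\lambda=\ell^{-2}\hat f^\lambda$, so that Eqs.~(\ref{cons}) become
\begin{equation}
\partial_t\hat\rho+\ell^{-1}\bm\nabla\cdot\hat{\bm\jmath}=-\ell\hat f^0,\qquad
\partial_t\hat{\bm\jmath}+\ell^{-1}\bm\nabla\cdot\hat s=-\ell\hat{\bm f},
\label{scaled}
\end{equation}
with derivatives taken with respect to $\bm r$. The $\hat f^\lambda$ are linear in $(\hat\rho,\hat{\bm\jmath},\hat s)$, with exact coefficients $\Gamma^\lambda_{\mu\nu}/\ell$ that are bounded uniformly in $\ell$.

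Let $\chi(|\bm r|)\ge0$ be a smooth function supported inside $\Omega_1$, with unit integral, and let $\iota:=\frac23\int\chi|\bm r|^2d^3r$. For any bounded $\bm F$, the field
\begin{equation}
\Pi\bm F:=\bm F-\chi\Bigl[\int\bm F\,d^3r+\iota^{-1}\Bigl(\int\bm r\times\bm F\,d^3r\Bigr)\times\bm r\Bigr]
\end{equation}
is balanced. So is $\bm j_0$, because it is even and divergence-free. We look for a solution of the form
\begin{equation}
\hat\rho=\rho_0+\rho_1(t,\bm r),\qquad
\hat{\bm\jmath}=\vartheta\bm j_0+\chi\,\bigl[\ell\,\bm p(t)+\bm\omega(t)\times\bm r\bigr].
\end{equation}
The field $\chi\,\bm\omega\times\bm r$ is divergence-free, and substitution shows that Eqs.~(\ref{scaled}) hold exactly if
\begin{subequations}
\label{system}
\begin{align}
\hat s&=-\ell\,\dot\vartheta\,{\cal B}\bm j_0-\ell^2\,{\cal B}\,\Pi\hat{\bm f},\label{stress}\\
\partial_t\rho_1&=-\bm p\cdot\bm\nabla\chi-\ell\hat f^0,\\
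\dot{\bm p}&=-\int\hat{\bm f}\,d^3r,\\
\iota\,\dot{\bm\omega}&=-\ell\int\bm r\times\hat{\bm f}\,d^3r .\label{omega}
\end{align}
\end{subequations}

Let $Y:=(\rho_1,\bm p,\bm\omega)$, with the supremum norm on $\rho_1$. The stress appears on the right of Eq.~(\ref{stress}) through an operator of norm $O(\ell^2)$. For small $\ell$ a Neumann series solves this equation, and gives $\hat s$ as an affine function of $Y$ with $\sup|\hat s|\le C\ell(1+\|Y\|)$. The remaining equations form a linear differential equation in a Banach space,
\begin{equation}
\dot Y={\cal A}(t)Y+Y_0(t),
\end{equation}
with continuous coefficients and $\|{\cal A}\|\le C$.

The source $Y_0$ is $O(\ell)$. This is evident except in the equation for $\bm p$. There, Eq.~(\ref{forces}) shows that the leading part of $\hat{\bm f}$ at $Y=0$ is linear in $\bm r$ and in the even seed, so it integrates to zero.

As initial data we take $\rho_1=0$ and $\bm\omega=0$, and we choose $\bm p$ so that $P^a=0$. Since $P^a=\ell p^a+O(\ell^2)(1+|\bm p|)$, this choice is possible, with $\bm p=O(\ell)$. The solution exists on all of $[0,t_f]$, and Gronwall's inequality gives $Y=O(\ell)$. Thus
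\begin{equation}
(\hat\rho,\hat{\bm\jmath},\hat s)=(\rho_0,\vartheta\bm j_0,0)+O(\ell)
\label{close}
\end{equation}
uniformly in $\Omega_1$, and all components vanish outside. By Eq.~(\ref{seed}), the leading term lies in a compact subset of the interior of the cone defined by the energy condition. The condition therefore survives both the correction and the change of metric when $\ell$ is small.

We have obtained an exact swimmer with $X^a=P^a=S^{ab}=0$ at $t=0$. With $\vartheta=1$, Eqs.~(\ref{law}) and (\ref{close}) give $\Delta=\int V_0\,dt+O(\ell^3)$. The function $V_0(t)/\ell^2$ is continuous and independent of $\ell$, so Eqs.~(\ref{V0a}) and (\ref{V0b}) establish the statement at the beginning of this section.

\section{Swimmer motion: Results}
\label{sec:results}

\subsection{Einstein static universe}

In a spacetime of constant curvature $K_\pm$, $Q_\pm$, and $Z$ all vanish. Then $V=0$, in agreement with the absence of swimming in de Sitter spacetime \cite{smv}. A more demanding test is supplied by the Einstein static universe of unit radius,
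\begin{equation}
ds^2=-dt^2+d\beta^2+\cos^2\!\beta\,d\varphi^2+\sin^2\!\beta\,d\zeta^2 ,
\end{equation}
where the argument of Sec.~\ref{sec:limit} can be repeated without any expansion.

Consider a body confined to $\beta\le w<\pi/2$ and to a moving interval of $\varphi$ shorter than $2\pi$. Let $\rho$, $j$, and $s$ be the orthonormal components $tt$, $t\varphi$, and $\varphi\varphi$ of its energy-momentum tensor, and let integrals be taken over proper volume. The energy $m=\int\rho$ and the momentum $\int j\cos\beta$ are conserved, and we suppose that the momentum vanishes. The centroid $\bar\varphi:=m^{-1}\int\rho\varphi$ then obeys
\begin{equation}
m\dot{\bar\varphi}=\int j\sec\beta=\int j\,(\sec\beta-\sec w\cos\beta).
\end{equation}
The last factor has modulus at most $\sec w-1$, and the energy condition gives $|j|\le\frac12(\rho+s)$. Moreover, $\int s$ averages to zero, because it is the time derivative of the bounded quantity $\int(\varphi-\bar\varphi)\,j\cos\beta$. The long-time average of $|\dot{\bar\varphi}|$ is therefore at most
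\begin{equation}
\tfrac12(\sec w-1)=\tfrac14w^2+O(w^4).
\end{equation}
For a static observer in this spacetime $K_\pm=x^Ax^A$, so that $\lambda_+=1$ and $\lambda_-=0$. Equation (\ref{Va}) gives $V=\frac14w^2$, in agreement.

\subsection{Schwarzschild spacetime}
\label{subsec:schw}

Let $\gamma$ be a radial geodesic of Schwarzschild spacetime, with areal radius $R(t)>0$ and energy parameter $E$. It may cross the horizon. We take $e_3$ to point radially, so that $e_3(R)=E$, and write $(x,y,z)$ for the Fermi coordinates. The independent nonzero components of the curvature are \cite{manasse-misner,mp}
\begin{equation}
R_{0101}=R_{0202}=-R_{1313}=-R_{2323}=\frac{M}{R^3},\qquad R_{1212}=-R_{0303}=\frac{2M}{R^3}.
\label{schw}
\end{equation}
All three axes are principal. For the radial axis $K_\pm=0$, so there is no radial swimming at order $\ell^2$, as was known \cite{smv,harte20}. For the transverse axis $e_1$ we have $K_\pm=3M(y^2-z^2)/R^3$, and
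\begin{equation}
{\cal W}=\frac{3M}{R^3}\,(y^2-z^2)\,j^1,\qquad V=\frac{3Mw^2}{2R^3}.
\label{Vschw}
\end{equation}
The optimal swimmer sends energy forward along its sides, at $y=\pm w$, and returns it along its top and bottom, at $z=\pm w$. The circuits of Eq.~(\ref{circuit}) have mass $16I(h+w)$ and $\int(y^2-z^2)j^1d^3x=8Ihw^2$, so that
\begin{equation}
V_0=\frac{h}{h+w}\,V
\label{V0schw}
\end{equation}
at all times.

We can now follow the entire fall. Let $\xi^\mu$ be the rotational Killing vector that equals $Re_1^\mu$ on $\gamma$. Its derivative there is $\nabla_\mu\xi_\nu=\partial_\mu R\,e_{1\nu}-\partial_\nu R\,e_{1\mu}$, and its second derivative is fixed by $\nabla_\mu\nabla_\nu\xi_\lambda=R_{\lambda\nu\mu\sigma}\xi^\sigma$. With Eq.~(\ref{Gamma}) these relations give
\begin{subequations}
\begin{align}
\xi_0&=-\dot Rx+R\,R_{1bc0}\,x^bx^c+O(\ell^3),\\
\xi_d&=(R+Ez)\,\delta_{d1}-Ex\,\delta_{d3}+\tfrac23R\,R_{1bcd}\,x^bx^c+O(\ell^3).
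\end{align}
\end{subequations}
The quadratic terms are precisely those of Eq.~(\ref{Pdef}). The exactly conserved angular momentum is therefore
\begin{equation}
L:=\int(\rho\,\xi_0+j^d\xi_d)\,d^3x=RP^1-m\dot RX^1+ES^{31}+O(m\ell^3).
\end{equation}
The angular position of the swimmer relative to $\gamma$ is $\theta:=X^1/R$. Eliminating $P^1$, we find that
\begin{equation}
\dot\theta=\frac1R\Bigl(\dot X^1-\frac{P^1}{m}\Bigr)+\frac{L-ES^{31}}{mR^2}+O(\ell^3).
\label{theta}
\end{equation}

The second term describes a body that was launched sideways, or one that trades spin for orbital angular momentum. The latter is a form of ``swinging'' \cite{gmm}, and it exists in Newtonian gravity. We say that the fall is \emph{radial and spinless} when $L$ and $S^{31}$ are $O(m\ell^3)$, so that only swimming remains. Equation (\ref{limit}) with $u=1/R$, applied to both directions, then gives
\begin{equation}
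|\theta(t_f)-\theta(0)|\le\frac32Mw^2\int_0^{t_f}\frac{dt}{R^4}+O(\ell^3).
\label{deflection}
\end{equation}

The exact swimmers of Sec.~\ref{subsec:exact} belong to this class. They have $L=O(m\ell^3)$ by their initial conditions. Their seed density is symmetric under each of the three coordinate reflections, while $R_{0a0b}$ is diagonal and $R_{abc0}=0$. The leading torque in Eq.~(\ref{omega}) therefore vanishes, which gives $\bm\omega=O(\ell^2)$ and $S^{ab}=O(m\ell^3)$.

By Eqs.~(\ref{law}), (\ref{V0schw}), and (\ref{theta}), these swimmers come arbitrarily close to $h/(h+w)$ times the bound of Eq.~(\ref{deflection}). This remains true if the throttle $\vartheta$ vanishes near $t=0$ and $t=t_f$. The swimmer then starts alongside the observer with its engine off, swims, and stops again at a different angle.

For a marginally bound fall from $R_i$ to $R_f$ we have $\dot R=-\sqrt{2M/R}$, and the leading term of Eq.~(\ref{deflection}) is
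\begin{equation}
\theta_{\rm max}=\frac{3}{10}\sqrt{2M}\,w^2\bigl(R_f^{-5/2}-R_i^{-5/2}\bigr).
\end{equation}
At the horizon this tends to
\begin{equation}
\theta_{\rm max}=\frac{3w^2}{40M^2}
\end{equation}
when $R_i$ is large. The constant is sharp, with the limit $\ell\to0$ taken before $h/w\to\infty$ and $R_i\to\infty$.

Suppose finally that energy moves within the body no faster than some speed $v$, so that $|\bm j|\le v\rho$. Equation (\ref{Vschw}) then bounds the swimming velocity by $3Mw^2v/R^3$, and for $v\le\frac12$ the swimmers with $\vartheta=2v$ approach this value. The sharp limit for such bodies is
\begin{equation}
V=\frac{3Mw^2}{R^3}\,\min\bigl(v,\tfrac12\bigr).
\end{equation}
Nothing is gained beyond half the speed of light. A faster current exerts a pressure, and the tension that contains it carries energy of its own.

\subsection{Conclusion}

Swimming with internal forces alone obeys the limit of Eq.~(\ref{limit}), and slender bodies approach it in both of the cases (\ref{Va}) and (\ref{Vb}). In vacuum these cases cover every observer and every direction. In particular, swimming along $e_1$ is impossible at order $\ell^2$ if and only if $\Psi_0=\Psi_1=\Psi_3=\Psi_4=0$. That this condition forbids swimming is contained in Harte's constraint on torques in type D spacetimes \cite{harte20}.

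We have not found the exact optimum at a fixed aspect ratio; in Schwarzschild spacetime it lies between $hV/(h+w)$ and $V$. Nor have we shown that Eq.~(\ref{limit}) is sharp when $Q_\pm=0$ and $Z\neq0$, which can occur only in the presence of background matter. Our optimal swimmers are energy-momentum tensors, and we have not derived them from a particular material model.

\section{Reconciliation with the tripod calculations}
\label{sec:tripod}

For a marginally bound fall that reaches the singularity at $t=t_0$, Mendes and Poisson \cite{mp} found the radial drift
\begin{equation}
z(t)=-\tfrac12\tilde g_0+\tfrac25\tilde g_0\,(1-t/t_0)^{-1/3}+\tfrac1{10}\tilde g_0\,(1-t/t_0)^{4/3},
\label{mpdrift}
\end{equation}
where $\tilde g_0$ is proportional to the tripod's size times the square of its internal speed. At fixed internal speed, this drift is of first order in the size.

The center of mass of a swimmer cannot behave in this way. In the radial direction ${\cal W}=0$, and the spin drops out of Eq.~(\ref{MPD}). Equations (\ref{law}) and (\ref{MPD}) and Gronwall's inequality then show that a body released with $X^3=P^3=0$ has
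\begin{equation}
X^3=O(\ell^2t^2)+O(\ell^3).
\end{equation}
The first term allows for the quadrupole force, and the second for the octupolar radial swimming of Refs.~\cite{smv,harte-ramond}. The two descriptions are nevertheless easy to relate. The last two terms of Eq.~(\ref{mpdrift}) solve the geodesic deviation equation, so $z+\frac12\tilde g_0$ describes a geodesic. The drift is that of a reference point held at a constant offset from a geodesic, which explains its sensitivity to the choice of center of mass.

Wisdom's geometric phase survives in the transverse direction. As an illustration, take a bipod in the $x$--$z$ plane, symmetric about the $x$ axis, with a head of mass $m_0$ and two feet of mass $m_1$. Its legs have length $l$ and make an angle $\alpha$ with the axis. Relative to the center of mass the feet are at $x=-(m_0/m)\,l\cos\alpha$ and $z=\pm l\sin\alpha$, where $m=m_0+2m_1$. To leading order in the internal speed, $\bm j$ is the Newtonian momentum density. If $R$ changes little during a cycle, Eq.~(\ref{Vschw}) gives a displacement per cycle of
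\begin{equation}
\Delta=\frac{6M}{R^3}\,\frac{m_0m_1}{m^2}\oint l^2\sin^2\!\alpha\;d(l\cos\alpha).
\end{equation}
For a small cycle its magnitude is $12(M/R^3)(m_0m_1/m^2)\,l^2\sin\alpha\,\delta l\,\delta\alpha$, which has the same form as Wisdom's result \cite{wisdom}. Faster strokes and better designs can increase the mean velocity, but not beyond $3Mw^2/(2R^3)$.

\begin{thebibliography}{99}
\bibitem{wisdom} J. Wisdom, Science {\bf 299}, 1865 (2003).
\bibitem{smv} R. Andrade e Silva, G. E. A. Matsas, and D. A. T. Vanzella, Phys. Rev. D {\bf 94}, 121502(R) (2016), arXiv:1611.06183.
\bibitem{dixon} W. G. Dixon, Proc. R. Soc. London A {\bf 314}, 499 (1970); Phil. Trans. R. Soc. London A {\bf 277}, 59 (1974).
\bibitem{mp} R. F. P. Mendes and E. Poisson, \emph{Swimming in spacetime: the view from a Fermi observer}, arXiv:1707.08870.
\bibitem{ehlers-rudolph} J. Ehlers and E. Rudolph, Gen. Relativ. Gravit. {\bf 8}, 197 (1977).
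\bibitem{harte07} A. I. Harte, Class. Quantum Grav. {\bf 24}, 5161 (2007).
\bibitem{silva} R. Andrade e Silva, \emph{General theory of swimming in curved spacetimes}, arXiv:2211.04654.
\bibitem{avron-kenneth} J. E. Avron and O. Kenneth, New J. Phys. {\bf 8}, 68 (2006), arXiv:math-ph/0602053.
\bibitem{harte20} A. I. Harte, Phys. Rev. D {\bf 102}, 124075 (2020), arXiv:2011.00110.
\bibitem{harte-dwyer} A. I. Harte and D. Dwyer, Phys. Rev. D {\bf 108}, 124005 (2023).
\bibitem{harte-ramond} A. I. Harte and P. Ramond, \emph{Octupole moments and the non-universality of free-fall in general relativity}, arXiv:2607.21314.
\bibitem{moller} C. M{\o}ller, Commun. Dublin Inst. Adv. Stud. A {\bf 5} (1949).
\bibitem{takeuchi} Y. Takeuchi, \emph{Geometric buoyancy-like effects of static structures with internal stress in Schwarzschild spacetime}, arXiv:2604.17881.
\bibitem{geroch-jang} R. Geroch and P. S. Jang, J. Math. Phys. {\bf 16}, 65 (1975).
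\bibitem{manasse-misner} F. K. Manasse and C. W. Misner, J. Math. Phys. {\bf 4}, 735 (1963).
\bibitem{bov} J. J. Blanco-Pillado, K. D. Olum, and A. Vilenkin, Phys. Rev. D {\bf 63}, 103513 (2001), arXiv:astro-ph/0004410.
\bibitem{bogovskii} M. E. Bogovskii, Dokl. Akad. Nauk SSSR {\bf 248}, 1037 (1979).
\bibitem{gmm} E. Gu\'eron, C. A. S. Maia, and G. E. A. Matsas, Phys. Rev. D {\bf 73}, 024020 (2006), arXiv:gr-qc/0510054.
\end{thebibliography}

\end{document}
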